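\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage[UKenglish]{babel}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumerate}
\usepackage[pdfencoding=unicode]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{theorema}{Theorem}
\renewcommand{\thetheorema}{\Alph{theorema}}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{conjecture}{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Scal}{Scal}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\del}{\partial}

\begin{document}

\title[An elementary proof of scalar curvature rigidity]{An elementary proof
of scalar curvature rigidity for locally conformally flat manifolds with
boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of F.~M.~Spiegel's rigidity theorem for spherical caps
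among locally conformally flat manifolds. Earlier proofs quote the theorem of
Schoen and Yau on the injectivity of the developing map, whose proof in
dimension three uses the positive mass theorem. We obtain the injectivity
we need, in all dimensions at once, from Harnack's inequality and the maximum
principle.
\end{abstract}

\maketitle

\section{Introduction}

The rigidity statement in the positive mass theorem led Min-Oo \cite{MinOo}
to propose a counterpart for the hemisphere.

\begin{conjecture}
A compact connected Riemannian $n$-manifold with $\Scal\geq n(n-1)$, whose
boundary is a totally geodesic unit sphere $S^{n-1}$, is a round hemisphere.
\end{conjecture}

Brendle, Marques and Neves \cite{BMN} found counterexamples for every
$n\geq3$. On the other hand, Hang and Wang proved rigidity within the
conformal class of the hemisphere \cite{HW1} and of its subdomains
\cite{HW2}. Following work of Raulot in dimensions four and six, Spiegel
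\cite{Spiegel} showed that local conformal flatness is enough.

For $0<\rho\leq\frac\pi2$, denote by $D_\rho$ an open geodesic ball of radius
$\rho$ in the unit sphere $S^n$. Its boundary $\Sigma_\rho$ has mean curvature
$H_\rho=\cot\rho$. Spiegel's result reads as follows.

\begin{theorema}\label{Thm:Main}
Let $n\geq3$ and $0<\rho\leq\frac\pi2$. Suppose that the compact connected
Riemannian manifold with boundary $(M^n,g)$ is locally conformally flat and
that
\begin{enumerate}[i)]
\item $\Scal(g)\geq n(n-1)$ on $M$,
\item $\del M$ is umbilic, is isometric to $\Sigma_\rho$, and has mean
curvature $H(g)\geq H_\rho$.
\end{enumerate}
Then $(M,g)$ is isometric to the round cap $\overline{D_\rho}$.
\end{theorema}

The proof in \cite{Spiegel} doubles $M$, using Escobar's solution of the
Yamabe problem with boundary, and embeds the universal covering in $S^n$ by
the theorem of Schoen and Yau \cite{SY}; compare also Li and Nguyen
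\cite{LN}. It then uses estimates from \cite{SY} near the limit set, solves a
semilinear Dirichlet problem and appeals to \cite{HW2}. Barbosa, Cavalcante
and Espinar \cite{BCE} extended Theorem~\ref{Thm:Main} to fully nonlinear
curvature conditions by sliding spheres in hyperbolic space, starting from
the same embedding theorem. Recently, Zhang and Zhao \cite{ZZ} removed the
conformal flatness and umbilicity assumptions for oriented $M$ and very small
$\rho$, using the positive mass theorem and stability estimates for it.

Our aim is a proof of Theorem~\ref{Thm:Main} which quotes none of these
results. It uses only classical M\"obius geometry and textbook facts on
linear elliptic equations \cite{GT}.

The main difficulty is the injectivity of the developing map. Schoen and Yau
reduce it to showing that a certain quotient $v=G/h$ of Green's functions is
constant. They integrate a Bochner inequality for
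$|\nabla v|^{2(n-2)/n}$ against cut-off functions. For closed manifolds of
positive scalar curvature this suffices if $n\geq4$, whereas the case $n=3$
is deduced from a positive mass theorem; see \cite[Section~3]{Spiegel} and
\cite[Appendix]{CH}. The general statement for complete manifolds was settled
with minimal hypersurface methods in \cite{LUY,CL}. We keep the function $v$
of Schoen and Yau, but argue pointwise. The function
\[
F=h\,|\nabla v|^{\frac{n-2}{n-1}}
\]
is a subsolution for the conformal Laplacian by an inequality of Stein and
Weiss \cite{SW}. Our observation, which we have not found in the literature,
is that Harnack's inequality gives $F\leq C\,G^{\frac{n-3}{n-1}}$ away from the
pole of $G$. So $F$ is bounded there for every $n\geq3$, and the maximum
principle forces it to vanish.

The other ingredients are adapted from earlier work. The normalisation of the
boundary and the idea of attaching spherical caps come from \cite{Spiegel}.
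We attach a single cap to $M$ itself, which makes the doubling unnecessary.
Our final comparison is the sliding argument of \cite{BCE}, written in terms
of conformal factors.

Section~\ref{Sec:Dev} fixes notation and describes $M$ near its boundary.
Section~\ref{Sec:Inj} contains the proof of injectivity. In
Section~\ref{Sec:Ext} we attach the cap and prove Theorem~\ref{Thm:Main}.

\section{The developing map}\label{Sec:Dev}

Throughout, $n\geq3$. We write $B_s=\{|x|<s\}\subseteq\R^n$ and normalise mean
curvature so that $\del B_1$ has $H=1$ as the boundary of $B_1$. The conformal
Laplacian $L_g=-\Delta_g+\frac{n-2}{4(n-1)}\Scal(g)$ satisfies
\begin{equation}\label{Eq:Cov}
L_g(uf)=u^{\frac{n+2}{n-2}}L_{\tilde g}f
\qquad\text{for }\tilde g=u^{\frac4{n-2}}g .
\end{equation}

\subsection{M\"obius transformations}
We identify $S^n$ with $\R^n\cup\{\infty\}$ by stereographic projection. For
$t>0$ put
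\begin{equation}\label{Eq:Bubble}
w_t(x)=\Big(\frac{2t}{t^2+|x|^2}\Big)^{\frac{n-2}2},
\qquad\text{so that}\qquad
-\Delta w_t=\tfrac{n(n-2)}4\,w_t^{\frac{n+2}{n-2}} .
\end{equation}
Then $g_{S^n}=w_1^{4/(n-2)}|dx|^2$, and we may take $D_\rho=B_r$ with
$r=\tan(\rho/2)\leq1$.

A M\"obius transformation is a product of reflections in hyperspheres. It is
either a similarity or an inversion followed by a similarity
\cite[Chapter~4]{Ratcliffe}. Hence it pulls the Euclidean metric back to
\begin{equation}\label{Eq:Tau}
\tau^{-4}|dy|^2,\qquad\text{where }\tau(y)=|\alpha y-\beta|
\text{ for some }\alpha\geq0,\ \beta\in\R^n .
\end{equation}

\subsection{Locally conformally flat manifolds}
A Riemannian manifold is \emph{locally conformally flat} if it is covered by
conformal charts with values in $S^n$. By Liouville's theorem, the transition
maps are locally M\"obius transformations. On a simply-connected manifold,
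with or without boundary, a conformal chart can therefore be continued to a
conformal immersion into $S^n$. This is Kuiper's \emph{developing map}
\cite{Kuiper}. It is unique up to M\"obius transformations.

The following normal form is taken from \cite[Section~2]{Spiegel}. We include
its proof.

\begin{lemma}\label{Lem:Collar}
Let $M$ be as in Theorem~\ref{Thm:Main}. There is a conformal diffeomorphism
$\varphi$ from a neighbourhood of $\del M$ in $M$ onto a neighbourhood of
$\del B_r$ in $\overline{B_r}$ which restricts to an isometry
$(\del M,g)\to(\del B_r,g_{S^n})$.
\end{lemma}

\begin{proof}
A collar of $\del M\cong S^{n-1}$ is simply-connected, so it has a developing
map $\varphi$. Since umbilicity is conformally invariant, $\varphi$ maps
$\del M$ into a hypersphere $S$. The local diffeomorphism
$\varphi\colon\del M\to S$ is a covering by compactness, and so it is a
diffeomorphism. It follows that $\varphi$ embeds a smaller collar on one side
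of $S$. After a M\"obius transformation, $S=\del B_r$ and this side is $B_r$.

Let $j\colon(\del M,g)\to(\del B_r,g_{S^n})$ be an isometry. Then
$j\circ\varphi^{-1}$ is a conformal diffeomorphism of a round sphere of
dimension at least two, hence a product of reflections in subspheres. Each of
these extends to the reflection in a hypersphere orthogonal to $\del B_r$,
which preserves $B_r$. Composing $\varphi$ with the product of the extensions,
we obtain $\varphi|_{\del M}=j$.
\end{proof}

\section{Injectivity of the developing map}\label{Sec:Inj}

In this section $(N^n,g_0)$ is a smooth closed connected locally conformally
flat manifold of positive scalar curvature. We lift $g_0$ to the universal
covering $\tilde N$ and write $L=L_{g_0}=-\Delta+V$ there. Note that
$V\geq V_0$ for a constant $V_0>0$. A function on $\tilde N$ \emph{vanishes at
infinity} if it tends to zero along every sequence which leaves all compact
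sets; for compact $\tilde N$ this is no condition. We give a new proof of the
following case of the theorem of Schoen and Yau \cite{SY}.

\begin{proposition}\label{Prop:Inj}
Every developing map $\Phi\colon\tilde N\to S^n$ is injective. If its image
contains $\infty$, then the positive function $h$ defined on
$\tilde N\setminus\Phi^{-1}(\infty)$ by $\Phi^*|dx|^2=h^{4/(n-2)}g_0$ vanishes
at infinity.
\end{proposition}

We need two classical facts. The first is a simple case of the maximum
principle of Omori and Yau \cite{Omori,Yau}.

\begin{lemma}\label{Lem:Max}
Let $f\geq0$ be bounded and continuous on $\tilde N$, and let
$A\subseteq\tilde N$ be compact. Suppose that $f$ is smooth with $Lf\leq0$ on
$\{f>0\}\setminus A$. Then $f$ vanishes at infinity. If $A=\emptyset$, then
$f\equiv0$.
\end{lemma}

\begin{proof}
Suppose that $s=\limsup_{x\to\infty}f(x)$ is positive, and choose
$x_j\to\infty$ with $f(x_j)\to s$. Fix a radius $\iota>0$ below the
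injectivity radius of $N$. On the closed $\iota$-ball around $x_j$, the
function $d_j=d(x_j,\cdot)^2$ is smooth with $\Delta d_j\leq C$, where $C$
does not depend on $j$. Let $\delta>0$. For large $j$ this ball misses $A$,
and $f-\delta d_j<f(x_j)$ on its boundary. So $f-\delta d_j$ has an interior
maximum point $y_j$, at which
\[
0<V_0f(x_j)\leq V_0f(y_j)\leq\Delta f(y_j)\leq C\delta .
\]
Thus $V_0s\leq C\delta$ for all $\delta>0$, a contradiction. Finally, if
$A=\emptyset$ and $f\not\equiv0$, then $f$ attains a positive maximum, and
$Lf>0$ there. This is again a contradiction.
\end{proof}

The second is due to Stein and Weiss \cite{SW}. From now on,
$q=\frac{n-2}{n-1}$.

\begin{lemma}\label{Lem:SW}
If $v$ is harmonic on an open subset of $\R^n$, then
$\Delta|\nabla v|^q\geq0$ wherever $\nabla v\neq0$.
\end{lemma}

\begin{proof}
Put $z=|\nabla v|$ and rotate so that $\nabla v=ze_1$ at the given point. Then
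$|\nabla z|^2=\sum_jv_{1j}^2$. Since $\sum_{j>1}v_{jj}=-v_{11}$, we have
\[
|\nabla^2v|^2\geq v_{11}^2+2\sum_{j>1}v_{1j}^2+\frac{v_{11}^2}{n-1}
\geq\frac n{n-1}|\nabla z|^2 .
\]
Therefore $z\Delta z=|\nabla^2v|^2-|\nabla z|^2\geq(1-q)|\nabla z|^2$, which
is the claim.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Prop:Inj}]
Let $p\in\tilde N$. After composing $\Phi$ with a M\"obius transformation, we
may assume that $\Phi(p)=\infty$. The set $P=\Phi^{-1}(\infty)$ is closed and
discrete. On its complement, the metric
$\bar g=\Phi^*|dx|^2=h^{4/(n-2)}g_0$ is flat, so $Lh=0$. Moreover,
$h\to\infty$ at each point of $P$. It suffices to show that $P=\{p\}$ and that
$h$ vanishes at infinity. We do so in three steps.

\medskip
\emph{Step 1: The Green's function.}
Choose $\chi\in C_c^\infty(\tilde N)$ with $0\leq\chi\leq1$ and $\chi=1$ near
$p$, whose support meets $P$ only in $p$. The function $L(\chi h)$ is zero on
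a punctured neighbourhood of $p$, so it extends to some
$\xi\in C_c^\infty(\tilde N)$. Solve $Lk=-\xi$ with zero boundary values on
the members of a smooth compact exhaustion of $\tilde N$ (on $\tilde N$ itself
if it is compact). These solutions are bounded by $\max|\xi|/V_0$, so by
interior estimates a subsequence converges to a bounded smooth solution $k$
on $\tilde N$. Set
\[
G=\chi h+k .
\]
Then $LG=0$ on $\tilde N\setminus\{p\}$. By Lemma~\ref{Lem:Max}, applied to
$|k|$, the function $G$ vanishes at infinity.

Let $\varepsilon>0$. The functions $(-G)_+$ and $(G-(1+\varepsilon)h)_+$ are
bounded by $\sup|k|$. The first is zero near $p$, and the second is zero near
$P$. By Lemma~\ref{Lem:Max}, both vanish identically. Letting
$\varepsilon\to0$ and using the strong maximum principle, we get $0<G\leq h$.
By \eqref{Eq:Cov}, the quotient
\[
v=G/h\colon\tilde N\setminus P\to(0,1]
\]
is $\bar g$-harmonic. It tends to $1$ at $p$ and to $0$ at every other point
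of $P$. So we are done once we know that $v$ is constant, for then $P=\{p\}$
and $h=G$.

\medskip
\emph{Step 2: The function $F=h\,|\nabla v|_{\bar g}^{\,q}$ is bounded outside
a compact set.}
Choose finitely many conformal charts of $N$ with image $B_3$ such that the
preimages of $B_1$ cover $N$, and consider all their lifts to $\tilde N$. Only
finitely many of the lifts contain $p$. We discard these, and the preimages of
$B_1$ under the others still cover the complement of a compact set. Below,
$C$ denotes constants which do not depend on the chart.

In one of the remaining charts $y$, write $g_0=\psi^{4/(n-2)}|dy|^2$. Then
$C^{-1}\leq\psi\leq C$ on $\overline{B_1}$. Since $\Phi\circ y^{-1}$ is a
M\"obius transformation, $\bar g=\tau^{-4}|dy|^2$ with
$\tau=|\alpha y-\beta|$ as in \eqref{Eq:Tau}. By \eqref{Eq:Cov}, the function
$\Gamma=\psi G$ is positive and harmonic on $B_3$, and
\[
\psi h=\tau^{2-n},\qquad v=\Gamma\tau^{n-2}.
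\]
Taking Euclidean gradients in $y$, and using $(n-1)q=n-2$, we find that on
$\{\tau\neq0\}$
\begin{equation}\label{Eq:F}
\psi F=\tau^{2-n}\big(\tau^2\,|\nabla(\Gamma\tau^{n-2})|\big)^q
=\big|\tau\nabla\Gamma+(n-2)\Gamma\nabla\tau\big|^q .
\end{equation}
Put $m=\Gamma(0)$. Harnack's inequality and the interior gradient estimate
give
\[
C^{-1}m\leq\Gamma\leq Cm,\qquad|\nabla\Gamma|\leq Cm
\qquad\text{on }\overline{B_1}.
\]
Now $v\leq1$ implies $\tau\leq Cm^{-1/(n-2)}$ on $\overline{B_1}$. The
gradient of $\tau$ obeys the same bound, because
$|\nabla\tau|=\alpha\leq\frac12(\tau(e_1)+\tau(-e_1))$ by the triangle
inequality. Inserting this into \eqref{Eq:F}, we obtain
\[
F\leq C\big(m^{1-\frac1{n-2}}\big)^q=C\,m^{\frac{n-3}{n-1}}
\qquad\text{on }B_1\setminus\{\tau=0\}.
\]
The centres of our charts form a closed discrete set not containing $p$, and
$G$ vanishes at infinity. Hence $m\leq C$. As $n\geq3$, it follows that
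$F\leq C$.

\medskip
\emph{Step 3: The function $v$ is constant.}
A small punctured neighbourhood of a point of $P$ is $\bar g$-isometric to the
exterior of a ball in $\R^n$. There $v$ is a bounded harmonic function, so
$|\nabla v|_{\bar g}=O(|x|^{-1})$ by the gradient estimate. Thus, for
$\varepsilon>0$, the function
\[
F_\varepsilon=h\,\big(|\nabla v|_{\bar g}^{\,q}-\varepsilon\big)_+
\]
is zero near each point of $P$ and extends continuously to $\tilde N$. It is
bounded by Step 2. Where it is positive, it is smooth, and \eqref{Eq:Cov} and
Lemma~\ref{Lem:SW} yield
\[
LF_\varepsilon=-h^{\frac{n+2}{n-2}}\,
\Delta_{\bar g}|\nabla v|_{\bar g}^{\,q}\leq0 .
\]
Lemma~\ref{Lem:Max} shows that $F_\varepsilon\equiv0$. Since $\varepsilon$ is
arbitrary and $\tilde N\setminus P$ is connected, $v$ is constant.
\end{proof}

\section{Extension of the metric}\label{Sec:Ext}

Let $(M,g)$ be as in Theorem~\ref{Thm:Main}. The set $K=S^n\setminus B_r$ is a
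closed geodesic ball of radius $\pi-\rho$. We attach it to $M$ by the map
$\varphi$ of Lemma~\ref{Lem:Collar} and obtain a closed connected manifold
\[
N=M\cup_\varphi K .
\]
Together, $\varphi$ and the identity of $K$ form a chart around $K$. This chart
and the conformal charts of the interior of $M$ give $N$ a smooth structure
and a locally flat conformal structure. Let $\hat g$ be the metric which equals
$g$ on $M$ and $g_{S^n}$ on $K$. By Lemma~\ref{Lem:Collar}, it is continuous.

\begin{proposition}\label{Prop:Glue}
If $\hat g=u^{4/(n-2)}|dx|^2$ in a conformal chart of $N$, then
\begin{equation}\label{Eq:Super}
-\Delta u\geq\tfrac{n(n-2)}4\,u^{\frac{n+2}{n-2}}
\end{equation}
in the sense of distributions. Moreover, the conformal class of $N$ contains a
smooth metric $g_0$ of positive scalar curvature.
\end{proposition}

\begin{proof}
Away from $\del M$, inequality \eqref{Eq:Super} says that
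$\Scal(\hat g)\geq n(n-1)$. By \eqref{Eq:Cov}, it remains to check it near
$\del B_r$ in the chart around $K$. In that chart $u=w_1$ for $|x|\geq r$. Let
$\eta=x/|x|$, and let $\del_\eta u$ be the derivative taken from inside $B_r$.
On $\del B_r$ we have
\[
\del_\eta u=\tfrac{n-2}2\big(H(g)\,u^{\frac n{n-2}}-r^{-1}u\big)
\geq\tfrac{n-2}2\big(H_\rho\,w_1^{\frac n{n-2}}-r^{-1}w_1\big)
=\del_\eta w_1 .
\]
For a test function $\zeta\geq0$, Green's formula on the two sides gives
\[
\int u\,(-\Delta\zeta)=\int_{|x|\neq r}\zeta\,(-\Delta u)
+\int_{\del B_r}\zeta\,(\del_\eta u-\del_\eta w_1)
\geq\tfrac{n(n-2)}4\int\zeta\,u^{\frac{n+2}{n-2}},
\]
which proves \eqref{Eq:Super}.

Next, choose a smooth metric $g_1$ in the conformal class by a partition of
unity, and write $\hat g=U_1^{4/(n-2)}g_1$. By \eqref{Eq:Cov} and
\eqref{Eq:Super}, we have
$L_{g_1}U_1\geq\frac{n(n-2)}4U_1^{(n+2)/(n-2)}$ in the sense of distributions.
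Let $\theta>0$ be a first eigenfunction of $L_{g_1}$, with eigenvalue
$\lambda$. Then
\[
\lambda\int_NU_1\theta=\int_NU_1\,L_{g_1}\theta>0 .
\]
So $\lambda>0$, and $g_0=\theta^{4/(n-2)}g_1$ has positive scalar curvature.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Main}]
As $K$ is simply-connected, its preimage in $\tilde N$ is a disjoint union of
copies of $K$. Choose the developing map to be the identity on one of them.
By Proposition~\ref{Prop:Inj}, applied to $g_0$, it identifies $\tilde N$ with
an open set $\Omega\subseteq S^n$ containing $K$.

Write $\hat g=U^{4/(n-2)}g_0$ on $N$. The lift of $\hat g$ to
$\Omega\setminus\{\infty\}$ is $u^{4/(n-2)}|dx|^2$ with $u=U/h$. Since $U$ has
a positive lower bound and $h$ vanishes at infinity, $u(x)\to\infty$ as
$x\to\del\Omega$. Setting $u=\infty$ outside $\Omega$, we thus obtain a
continuous function
\[
u\colon\R^n\to(0,\infty],\qquad u=w_1\text{ on }\{|x|\geq r\}.
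\]
We compare it with the functions $w_t$ by means of the following fact.
\begin{itemize}
\item[$(*)$] If $u\geq w_t$ on an open set $O\subseteq\R^n$, then
$\{x\in O\mid u(x)=w_t(x)\}$ is open.
\end{itemize}
Indeed, this set lies in $O\cap\Omega$. There $u-w_t$ is continuous and
non-negative, and it is superharmonic by \eqref{Eq:Bubble} and
\eqref{Eq:Super}. So $(*)$ follows from the mean value inequality.

Since $w_t\to0$ uniformly as $t\to\infty$, there is a least $t\geq1$ such that
$u\geq w_t$ on $\overline{B_r}$. Suppose that $t>1$. By minimality, the
compact set $Z=\{x\in\overline{B_r}\mid u(x)=w_t(x)\}$ is not empty. As
$r\leq1$, we have
\[
(t^2+r^2)-t(1+r^2)=(t-1)(t-r^2)>0,
\]
which means that $w_t<w_1=u$ on $\del B_r$. Hence $Z\subseteq B_r$, and $Z$ is
open by $(*)$. But $\R^n$ has no non-empty compact open subset.

Therefore $t=1$, and $u\geq w_1$ on all of $\R^n$. The set $\{u=w_1\}$ is
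closed and non-empty, and it is open by $(*)$. So $u\equiv w_1$. In other
words, $\Omega=S^n$ and the lift of $\hat g$ is the round metric.

A non-trivial deck transformation would now be an isometry of $S^n$ moving
$K$ to a disjoint copy of itself. This is impossible, because any two closed
balls of radius $\pi-\rho\geq\frac\pi2$ meet. Thus $(N,\hat g)=(S^n,g_{S^n})$,
and $M$ is the closure of $S^n\setminus K$, that is, $\overline{D_\rho}$.
\end{proof}

\begin{remark}
We used only that the conformal factors of $g$ in conformal charts are $C^2$
up to the boundary. The auxiliary metric $g_0$ is smooth with respect to these
charts in any case, so the proof also covers metrics of class $C^2$.
\end{remark}

\end{document}
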